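# A short proof that Δ-critical graphs with Δ ≥ 2n/3 are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chen, Jiang, Liu and Lu proved that every edge-$\Delta$-critical graph of order $n$ with $\Delta\ge 2n/3+12$ is Hamiltonian. We give a short elementary proof, which also removes the additive constant. The only result used without proof is Vizing's Adjacency Lemma.

## 1. Introduction

All graphs are finite and simple. A graph $G$ of maximum degree $\Delta$ is *$\Delta$-critical* (or *edge-$\Delta$-critical*) if $\chi'(G)=\Delta+1$ and every proper subgraph of $G$ has chromatic index at most $\Delta$. Such a graph has at least three vertices and no isolated vertex. We write $n$ for its order and $\delta$ for its minimum degree. Degrees $d(\cdot)$ and neighbourhoods $N(\cdot)$ without a subscript refer to $G$.

### Previous results

Vizing conjectured that every $\Delta$-critical graph has a 2-factor, and Chen and Shan [5] proved this for $\Delta\ge n/2$. A Hamilton cycle is known to exist under each of the following conditions:

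- $\Delta\ge 6n/7$ (Luo and Zhao [8]);
- $\Delta\ge 4n/5$ (Luo, Miao and Zhao [7]);
- $\Delta\ge 3n/4$ (Chen, Chen and Zhao [2]);
- $\Delta\ge 2n/3+12$ (Cao, Chen, Jiang, Liu and Lu [1]).

More is known for sufficiently large $n$. Luo and Zhao [8] showed that an overfull $\Delta$-critical graph with $\Delta\ge n/2$ is Hamiltonian. In 2026 preprints, the Overfull Conjecture was proved for large graphs with $\Delta\ge(1+\varepsilon)n/2$ by Chen, McDonald and Shan [4], and then for all large graphs by Chen, Folz and Shan [3]. Hence $\Delta\ge n/2$ suffices when $n$ is large. That route is much longer than [1], and it does not cover all $n$.

### What is new

We give a short proof of the following statement, which holds for every $n$ and contains the main theorem of [1].

**Theorem.** *Every $\Delta$-critical graph of order $n$ with $\Delta\ge 2n/3$ is Hamiltonian.*

The proof in [1] finds many vertices of degree close to $\Delta$ by means of two new adjacency lemmas (its Lemmas 4 and 5), whose proofs occupy most of that paper. It also quotes results on Kierstead paths and brooms, an adjacency lemma of Woodall, the Brandt–Veldman circumference theorem and a bipartite covering lemma.

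We need no version of those two new lemmas, and we quote only the following classical result.

**Vizing's Adjacency Lemma (VAL)** [11]. *If $xy$ is an edge of a $\Delta$-critical graph, then $y$ has at least $\Delta-d(x)+1$ neighbours of degree $\Delta$ other than $x$. In particular, $d(x)+d(y)\ge\Delta+2$.*

The new argument is in Section 4. We pass to a maximal non-Hamiltonian supergraph $H$ of $G$. Pósa's rotations show that every vertex of degree $\Delta$ in $G$ is adjacent in $H$ to all other vertices. A single weighted count of edges then contradicts VAL.

Sections 2 and 3 prove the two known lemmas that this argument uses.

## 2. Vertices of small degree expand

Let $G$ be $\Delta$-critical. Call a vertex *small* if its degree is less than $\Delta/2$. By VAL, no two small vertices are adjacent.

**Lemma 1.** *Every set $X$ of small vertices satisfies $|N(X)|\ge 2|X|$.*

In [1] this is deduced from an adjacency lemma of Woodall [12]. Claims 1 and 2 below give a direct proof of the case of Woodall's lemma that is needed. The concluding count is the one in [1].

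*Proof.* Let $s(y)$ denote the number of small neighbours of a vertex $y$. A *colouring* is a proper edge colouring with colours $1,\dots,\Delta$. A vertex *misses* a colour if no edge at the vertex has that colour.

Let $x$ be small, let $y$ be any neighbour of $x$, and consider any colouring of $G-xy$. Both $x$ and $y$ miss some colour. They miss no common colour, since $G$ has no colouring. If $y$ misses $\alpha$ and $x$ misses $\beta$, then $x$ and $y$ are the two ends of a path component of the subgraph coloured $\alpha$ and $\beta$. Otherwise, exchanging these colours on the component of $x$ would make both vertices miss $\alpha$.

We use the following operation. Suppose that $y$ misses $\alpha$, and let $w\ne x$ be small, so that $w\neq y$. At most $d(x)-1+d(w)\le\Delta-2$ colours appear at $x$ or $w$, so **at least two colours are missing at both $x$ and $w$**. Let $\beta$ be any such colour. The $(\alpha,\beta)$-component of $w$ is a path, possibly trivial, with $w$ as an end. It is therefore not the component with ends $x$ and $y$. Exchange $\alpha$ and $\beta$ on it. Now $w$ misses $\alpha$, and no edge at $x$ or $y$ has changed colour. We call this *freeing $\alpha$ at $w$ using $\beta$*.

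If $yw$ is an edge of colour $c$, we can then recolour it with $\alpha$, after which $y$ misses $c$. This proves:

> **(A)** In any colouring of $G-xy$, the colour of an edge from $y$ to a small vertex other than $x$ can be made missing at $y$ without changing any edge at $x$. In particular, this colour appears at $x$.

Call $z\in N(x)\setminus\{y\}$ a *partner* of $y$ if, in some colouring of $G-xy$, the vertex $y$ misses the colour of $xz$.

**Claim 1.** *The vertex $y$ has at least $s(y)$ partners.*

Fix a colouring of $G-xy$. Take one colour missing at $y$, together with the colours of the $s(y)-1$ edges from $y$ to small vertices other than $x$. By (A), each of these $s(y)$ distinct colours can be made missing at $y$ without changing any edge at $x$. So each appears on an edge from $x$ to a partner of $y$. This proves Claim 1.

**Claim 2.** *If $z$ is a partner of $y$, then $s(y)+s(z)\le d(x)$.*

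Take a colouring of $G-xy$ in which $y$ misses the colour $\alpha$ of $xz$. Moving $\alpha$ from $xz$ to $xy$ gives a colouring of $G-xz$ with the same set of colours at $x$. Applying (A) to $y$ in the first colouring and to $z$ in the second gives:

> **(B)** In any colouring of $G-xy$ in which $y$ misses the colour of $xz$, every edge from $\{y,z\}$ to a small vertex other than $x$ has a colour that appears at $x$.

There are $s(y)+s(z)-2$ such edges. None has colour $\alpha$, and exactly $d(x)-2$ other colours appear at $x$. It therefore suffices to show that these edges have distinct colours.

Suppose that two of them, $yw$ and $zw'$, have the same colour $c$. Recolour in three steps.

1. Free $\alpha$ at $w$, and recolour $yw$ with $\alpha$. Now $y$ misses $c$. The edge $zw'$ still has colour $c$, because $c$ is neither $\alpha$ nor a colour missing at $x$.
2. Free $c$ at $w'$, using a colour $\gamma$. Now $zw'$ has colour $\gamma$, which is missing at $x$.
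3. Free $c$ at $w$, using a colour other than $\gamma$, and recolour $yw$ with $c$. The edge $zw'$ keeps colour $\gamma$.

No edge at $x$ has changed, and $y$ again misses $\alpha$. But the colour of $zw'$ does not appear at $x$. This contradicts (B) and proves Claim 2.

Now let $d=d(x)$, and choose $y\in N(x)$ with $s=s(y)$ as large as possible. By the two claims, some $s$ neighbours $z$ of $x$ satisfy $1\le s(z)\le d-s$. The other $d-s$ neighbours satisfy $1\le s(z)\le s$. Hence
$$
\sum_{z\in N(x)}\frac1{s(z)}\ \ge\ \frac{s}{d-s}+\frac{d-s}{s}\ \ge\ 2 .
$$
This holds for every small vertex $x$, so
$$
|N(X)|\ \ge\ \sum_{z\in N(X)}\frac{|N(z)\cap X|}{s(z)}\ =\ \sum_{x\in X}\ \sum_{z\in N(x)}\frac1{s(z)}\ \ge\ 2|X|. \qquad\blacksquare
$$

## 3. Rotations

The next lemma combines the classical arguments of Ore [9] and Pósa [10]. A *non-neighbour* of $v$ is a vertex other than $v$ that is not adjacent to $v$.

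**Lemma 2.** *Let $H$ be a non-Hamiltonian graph on $n\ge3$ vertices with a Hamilton path $P$ from $v$ to $w$. Then:*

(a) *$d_H(v)+d_H(w)\le n-1$;*

(b) *some set $X$ of non-neighbours of $v$ satisfies $|N_H(X)\setminus X|<2|X|$.*

*Proof.* Suppose that $v\dots y\,y^+\dots x$ is a Hamilton path and $xy\in E(H)$, where possibly $y^+=x$. Reversing the part after $y$ gives the Hamilton path $v\dots y\,x\dots y^+$. This operation is a *rotation*. Let $X$ be the set of last vertices of all paths obtained from $P$ by zero or more rotations. Since $H$ is not Hamiltonian, $X$ consists of non-neighbours of $v$.

Single rotations of $P$ give $d_H(w)$ distinct last vertices. So $d_H(w)\le|X|\le n-1-d_H(v)$, which is (a).

We claim that every $y\in N_H(X)\setminus X$ is next to a vertex of $X$ on $P$. Suppose not. An edge deleted by a rotation has an end in $X$, so the edges of $P$ at $y$ are never deleted. Thus $y$ has the same path-neighbours on all the rotated paths, and none of them is in $X$. But some rotated path ends at a neighbour of $y$, and one more rotation shows that the successor of $y$ on that path is in $X$. This contradiction proves the claim.

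Each vertex of $X$ has at most two neighbours on $P$, and $w\in X$ has only one. This gives (b). $\blacksquare$

## 4. Proof of the Theorem

Suppose that $G$ is $\Delta$-critical and non-Hamiltonian, with $n\le 3\Delta/2$. Add edges to $G$ to obtain an edge-maximal non-Hamiltonian graph $H$ on the same vertex set. Any two non-adjacent vertices of $H$ are the ends of a Hamilton path of $H$, so Lemma 2 applies to them.

Let $U$ be the set of vertices of degree $n-1$ in $H$, and let $T=V(G)\setminus U$. Put $u=|U|$ and $t=|T|$, so that $n=t+u$. Since $H$ is not complete, $t>0$. Let $m$ be the number of edges of $G$ with both ends in $T$.

**Step 1. Every vertex of degree $\Delta$ in $G$ lies in $U$.**

Let $v\in T$, and take the set $X$ of non-neighbours of $v$ given by Lemma 2(b). If all vertices of $X$ were small, then $X$ would be independent in $G$, and Lemma 1 would give
$$
|N_H(X)\setminus X|\ge|N(X)|\ge2|X|,
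$$
a contradiction. Therefore
$$
\text{every } v\in T \text{ has a non-neighbour } w \text{ in } H \text{ with } d(w)\ge\Delta/2. \tag{1}
$$
By Lemma 2(a), $d(v)\le d_H(v)\le n-1-\Delta/2<\Delta$. This proves Step 1.

Applying VAL to an edge $xy$ with $d(x)=\delta$, we now obtain
$$
u>\Delta-\delta,\qquad\text{and hence}\qquad t=n-u<\frac{\Delta}{2}+\delta. \tag{2}
$$

**Step 2. We have $m<t(t-u)/4$.**

In the spirit of Chvátal [6], choose $v\in T$ with $d_H(v)$ as large as possible. Let $R\subseteq T$ be its set of non-neighbours in $H$. With $w$ as in (1), Lemma 2(a) and (2) give
$$
|R|=n-1-d_H(v)\ \ge\ d_H(w)\ \ge\ \max\{\Delta/2,\ \delta\}\ >\ t/2 .
$$
So we can pair each vertex of $T\setminus R$ with its own vertex of $R$.

For all $x\in R$ and $y\in T$,
$$
d_H(x)+d_H(y)\le d_H(x)+d_H(v)<n .
$$
Thus each pair has degree sum less than $n$ in $H$. Taking $y=x$ shows that each unpaired vertex has degree less than $n/2$ in $H$. Therefore $\sum_{x\in T}d_H(x)<tn/2$. Every vertex of $T$ is adjacent in $H$ to all of $U$, so
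$$
2m\ \le\ \sum_{x\in T}\bigl(d_H(x)-u\bigr)\ <\ \frac{tn}{2}-tu\ =\ \frac{t(t-u)}2 .
$$

**Step 3. Every edge $xy$ of $G$ satisfies $\dfrac1{d(x)}+\dfrac1{d(y)}<\dfrac4t$.**

Since $m\ge0$, Step 2 gives $u<t$. By (2), $\Delta-\delta<\Delta/2+\delta$, so $\delta>\Delta/4$.

Assume $d(x)\le d(y)$, and put $a=d(x)$ and $b=\max\{a,\Delta-a\}$. Then $b\le d(y)$ by VAL, and $a\le b\le 3a$ because $a>\Delta/4$. Also $\Delta\le a+b$, so (2) gives $t<\Delta/2+a\le(3a+b)/2$. Hence
$$
t\left(\frac1{d(x)}+\frac1{d(y)}\right)\ <\ \frac{3a+b}{2}\left(\frac1a+\frac1b\right)\ =\ 4-\frac{(b-a)(3a-b)}{2ab}\ \le\ 4 .
$$

**Step 4. The contradiction.**

Let each $x\in T$ send weight $1/d(x)$ to each of its neighbours in $G$. The total weight sent is exactly $t$.

Suppose that $y\in U$ has $k\ge1$ neighbours in $T$ in the graph $G$, and let $x$ be any of them. By Step 1, none of these $k$ vertices has degree $\Delta$. So VAL gives
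$$
k\le d(y)-\bigl(\Delta-d(x)+1\bigr)<d(x).
$$
Thus $y$ receives less than $1/k$ from each of these $k$ vertices. Consequently, the vertices of $U$ receive total weight at most $u$.

By Steps 3 and 2, the vertices of $T$ receive total weight
$$
\sum_{xy\in E(G[T])}\left(\frac1{d(x)}+\frac1{d(y)}\right)\ \le\ \frac{4m}{t}\ <\ t-u .
$$
The total weight received is therefore less than $u+(t-u)=t$, a contradiction. Hence $G$ is Hamiltonian. $\blacksquare$

## References

[1] Y. Cao, G. Chen, S. Jiang, H. Liu and F. Lu, Hamiltonicity of edge-chromatic critical graphs, arXiv:1708.08921 (2017).

[2] G. Chen, X. Chen and Y. Zhao, Hamiltonicity of edge chromatic critical graphs, *Discrete Math.* 340 (2017), 3011–3015.

[3] G. Chen, F. Folz and S. Shan, A sharp form of the Overfull Conjecture, arXiv:2611.32763 (2026).

[4] G. Chen, J. McDonald and S. Shan, Towards the Overfull Conjecture II, arXiv:2607.02270 (2026).

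[5] G. Chen and S. Shan, Vizing's 2-factor conjecture involving large maximum degree, *J. Graph Theory* 86 (2017), 422–438.

[6] V. Chvátal, On Hamilton's ideals, *J. Combin. Theory Ser. B* 12 (1972), 163–168.

[7] R. Luo, Z. Miao and Y. Zhao, Hamiltonian cycles in critical graphs with large maximum degree, *Graphs Combin.* 32 (2016), 2019–2028.

[8] R. Luo and Y. Zhao, A sufficient condition for edge chromatic critical graphs to be Hamiltonian—an approach to Vizing's 2-factor conjecture, *J. Graph Theory* 73 (2013), 469–482.

[9] O. Ore, Note on Hamilton circuits, *Amer. Math. Monthly* 67 (1960), 55.

[10] L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.

[11] V. G. Vizing, Critical graphs with given chromatic class (in Russian), *Diskret. Analiz* 5 (1965), 9–17.

[12] D. R. Woodall, The average degree of an edge-chromatic critical graph II, *J. Graph Theory* 56 (2007), 194–218.
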